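\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{float}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Sk}{\mathcal{S}}
\newcommand{\SL}{{\rm SL}(2,\mathbb{C})}
\newcommand{\tr}{{\rm tr}}
\newcommand{\qq}{\overline{q}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\st}{{\ast}}
\newcommand{\wv}[1]{\langle #1\rangle}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bg}{\mathbf{g}}

\tikzset{ov/.style={preaction={draw=white,line width=5pt},thick},
rail/.style={preaction={draw=white,line width=6pt},gray,line width=2pt}}
\newcommand{\wavepic}[7]{%
\begin{tikzpicture}[scale=.68]
\draw[gray,->] (-.5,0)--(3.7,0);
\fill[gray] (#5,0) circle (.16);
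\fill[gray] (#6,0) circle (.16);
\draw[thick] (0,0) arc (180:360:.5) arc (180:0:.5) arc (180:360:.5) arc (0:180:1.5 and 1.1);
\path[every node/.style={fill=white,inner sep=.7pt,font=\scriptsize}]
 (0,0) node {$#1$} (1,0) node {$#2$} (2,0) node {$#3$} (3,0) node {$#4$};
\node at (1.5,-1.1) {$#7$};
\end{tikzpicture}}

\begin{document}

\title{\textbf{A short proof of torsion in the skein module of a $4$-strand Montesinos knot exterior}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a Montesinos knot made of four rational tangles with denominators at least $3$. H.~Chen found a nonzero element $e$ with $(q^2-1)e=0$ in the Kauffman bracket skein module over $\mathbb{Z}[q^{\pm\frac12}]$ of the exterior of $K$. We give a short proof of this theorem. The relation comes from a telescoping sum, and $e$ is detected by one explicit trace-free representation of the knot group.
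\end{abstract}

\section{Introduction}

Let $M$ be an oriented $3$-manifold. Its {\it Kauffman bracket skein module} $\Sk(M)$ is the $\mathbb{Z}[q^{\pm\frac12}]$-module with one generator for each isotopy class of framed links in $M$, the empty link included, and with the relations
$$L_\times=q^{\frac12}L_0+q^{-\frac12}L_\infty,\qquad L\sqcup\bigcirc=-(q+q^{-1})L.$$
Here $L_0,L_\infty$ are the smoothings of a crossing of $L_\times$, and $L_0$ merges the two regions swept out when the overstrand turns counterclockwise. Each representation $\rho:\pi_1(M)\to\SL$ gives an evaluation
\begin{align}
\epsilon_\rho:\Sk(M)\to\mathbb{C},\qquad q^{\frac12}\mapsto-1,\qquad L_1\sqcup\cdots\sqcup L_m\mapsto{\prod}_{j=1}^m\big(-\tr\,\rho(L_j)\big), \label{eq:evaluation}
\end{align}
where the $L_j$ are knots. It is well defined because $\tr(\mathbf{a}\mathbf{b})+\tr(\mathbf{a}\mathbf{b}^{-1})=\tr(\mathbf{a})\tr(\mathbf{b})$ in $\SL$; see \cite{Bu97}.

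The first known sources of torsion in $\Sk(M)$ were essential spheres and tori (see \cite{Pr99}). This led to the following question.

\begin{prob}[{\cite[1.92 (G)-(i)]{Ki97}}]\label{prob:free}
Suppose that $M$ is compact and irreducible, and that all its incompressible tori are boundary parallel. Must $\Sk(M)$ be free?
\end{prob}

Let $K=K(a_1/b_1,a_2/b_2,a_3/b_3,a_4/b_4)$ be a Montesinos knot, where $\gcd(a_i,b_i)=1$ and $b_i\ge3$ for all $i$, and let $E_K$ be its exterior. Chen \cite{Ch23} considered
$$e=(u_3-\ell_3)(\ell_1-\ell_1')\in\Sk(E_K),$$
a combination of four two-component links. The components are drawn in Figure \ref{fig:curves}, and a precise definition is given in Section \ref{sec:setup}.

\begin{figure}[H]
\centering
\wavepic{2}{3}{4}{\up}{.5}{1.5}{u_3}\hfill
\wavepic{\dn}{2}{3}{4}{1.5}{2.5}{\ell_3}\hfill
\wavepic{\dn}{4}{1}{2}{1.5}{2.5}{\ell_1}\hfill
\wavepic{4}{1}{2}{\dn}{.5}{1.5}{\ell_1'}
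\caption{The usual diagram of $K$ is seen edge-on. The tangles appear as dots, and the two strands joining consecutive tangles appear as one line. At a label $i$ the curve passes between the two strands joining tangles $i$ and $i+1$. At $\up$ it passes over both strands, and at $\dn$ under both.}\label{fig:curves}
\end{figure}

Our purpose is to give a simpler proof of the main theorem of \cite{Ch23}.

\begin{thm}[Chen]\label{thm:main}
In $\Sk(E_K)$ one has $(q^2-1)e=0$ and $e\ne0$.
\end{thm}

Since $K$ is hyperbolic \cite[Corollary 5]{Oe84}, the answer to Problem \ref{prob:free} is no.

Belletti and Detcherry \cite{BD25} later deduced from the finiteness theorem of \cite{GJS23} that $\Sk(M)$ has torsion whenever $M$ is closed and has infinitely many $\SL$-characters. They also proved a version for manifolds with boundary under a finite generation hypothesis. Kalfagianni \cite{Ka26} applied their method to manifolds with a unique incompressible surface. These criteria do not produce explicit elements, and to our knowledge the only earlier proof of Theorem \ref{thm:main} is the one in \cite{Ch23}.

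We keep Chen's plan: establish an identity in the exterior of the cube graph, multiply it by a curve that fails to commute with one meridian, and detect $e$ by (\ref{eq:evaluation}). The middle step is short, and we reproduce it. The other two contain most of the work in \cite{Ch23}, and we replace both.

In \cite{Ch23}, the identity is found by computing a difference of two curves in two ways, multiplying by an auxiliary loop, and expanding ten products. A factor $q+q^{-1}$ is then removed using the freeness of the skein module of a handlebody. Here we observe that a certain combination of ``over both strands'' and ``under both strands'' anticommutes with ``between the strands'', up to a difference of meridians. This is checked by resolving one crossing, and the identity follows by carrying the combination twice around the knot. Next, the proof of $e\neq0$ in \cite{Ch23} uses generic representations of two-bridge links and the Fricke relation along a curve of characters. Here we write down four vectors in $\mathbb{C}^3$ and compute two determinants. Beyond (\ref{eq:evaluation}) and the Wirtinger presentation, the proof quotes no results.

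Section 2 proves $(q^2-1)e=0$, and Section 3 proves $e\ne0$. We write $\qq=q^{-1}$, and read the indices of tangles and strands modulo $4$.

\section{Skein calculations}

\subsection{Set up}\label{sec:setup}

View $S^3$ as $S^2\times\mathbb{R}$ with two points added, and call the second coordinate the {\it height}. Take an oriented great circle $\Gamma\subset S^2$; its left and right sides are those seen from above. Let $D_1,\ldots,D_4$ be small disjoint discs centered on $\Gamma$ in this cyclic order, and let $\Gamma_i$ be the arc of $\Gamma$ from $D_i$ to $D_{i+1}$. Put
$$B_i=D_i\times[-1,1],\qquad C_i=\Gamma_i\times\{-1\},\qquad \widetilde C_i=\Gamma_i\times\{1\}.$$
The knot $K$ consists of the eight arcs $C_i,\widetilde C_i$ and the rational tangles $[a_i/b_i]\subset B_i$. Looking at $\Gamma\times\mathbb{R}$ from the right, one sees the usual diagram of $K$, with $\widetilde C_{i-1},\widetilde C_i,C_{i-1},C_i$ attached to the NW, NE, SW, SE ends of the $i$-th tangle.

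Let $X\subset E_K$ be the complement of a thin open regular neighborhood of $G=\bigcup_i(B_i\cup C_i\cup\widetilde C_i)$. For $\lambda\in\Sk(X)$ and a simple closed curve $c\subset\partial X$, framed by $\partial X$, define $\lambda c$ by pushing $\lambda$ off the boundary and adding $c$. Thus in $\lambda cc'$ the curve $c'$ is closer to $G$ than $c$, and disjoint curves commute. Let $t_i,\tilde t_i\subset\partial X$ be meridians of $C_i,\widetilde C_i$, and put
$$\tau_i=t_i-\tilde t_i.$$

We describe curves in $X$ by words. Let $w=w_1\cdots w_{2n}$ be a word in the letters $1,2,3,4,\up,\dn$ whose digits are distinct and occur in cyclic order. Choose points $p_1,\ldots,p_{2n}$ in cyclic order on $\Gamma\setminus\bigcup_iD_i$, with $p_k\in\Gamma_i$ if $w_k=i$. Join each $p_k$ to the next point by an arc running alongside $\Gamma$ and outside the discs, on the right if $k$ is odd and on the left if $k$ is even. Lift the resulting simple closed curve so that its height at $p_k$ is
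$$0\ \text{ if $w_k$ is a digit},\qquad 2\ \text{ if }w_k=\up,\qquad -2\ \text{ if }w_k=\dn.$$
With the blackboard framing seen from above, this is a framed knot $\wv{w}$ in $X$. Its isotopy class depends only on $w$. Indeed, any two height functions can be interpolated linearly, and a point labeled by an arrow can slide across $D_i$, with the strand passing above or below $B_i$. Note that $\wv w$ is unchanged when $w$ is cyclically shifted by two letters. Put
$$u_3=\wv{234\up},\qquad \ell_3=\wv{\dn234}.$$

Let $x\subset\partial X$ be the curve that runs around $B_1\cup C_1\cup B_2$ slightly above height $-1$. It passes over $C_4$, along one side of $C_1$, over $C_2$, and back along the other side of $C_1$. It meets $t_1$ twice and misses the other seven meridians. In the product $t_1x$, let $\ell_1\subset\partial X$ be the result of taking the smoothing $L_0$ at both crossings, and let $\ell_1'\subset\partial X$ be the result of taking $L_\infty$ at both. In $xt_1$ both crossings are switched. The mixed smoothings have coefficient $1$ in both products, so we obtain the familiar formula (cf.\ \cite{BP00})
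\begin{align}
t_1x-xt_1=(q-\qq)(\ell_1-\ell_1'). \label{eq:commutator}
\end{align}
Each of $\ell_1,\ell_1'$ passes in turn over $C_4$, over $C_1$ and over $C_2$, and then returns under $C_1$. The passage from $C_4$ to $C_1$ is on the left for $\ell_1$ and on the right for $\ell_1'$. Hence $\ell_1$ and $\ell_1'$ are isotopic in $X$ to $\wv{\dn412}$ and $\wv{412\dn}$ respectively.

This completes the definition of $e=(u_3-\ell_3)(\ell_1-\ell_1')$.

\begin{rmk}
In \cite{Ch23}, $x$ is called $x_1$ and all four curves are drawn on $\partial X$. There $\ell_3$ is $\ell_1$ with the indices shifted by two, and $u_3$ is the image of $\ell_3$ under a half-turn exchanging $C_3$ and $\widetilde C_3$. These operations take $\wv{\dn412}$ to $\wv{\dn234}$ and then to $\wv{234\up}$. In both descriptions each curve has framing $0$ in $S^3$. So $e$ is the element of \cite{Ch23}.
\end{rmk}

\subsection{Basic formulas}

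Below, $U$ and $V$ are possibly empty words, and $|U|$ is the length of $U$. The next lemma is a well-known skein version of the matrix identity $\mathbf{a}+\mathbf{a}^{-1}=\tr(\mathbf{a})$.

\begin{lem}\label{lem:hook}
Let $i$ be a digit. If $|U|$ is even, then
\begin{align}
\qq\,\wv{U\dn iV}+q\,\wv{Ui\dn V}&=-\wv{UV}t_i, \label{eq:down}\\
q\,\wv{U\up iV}+\qq\,\wv{Ui\up V}&=-\wv{UV}\tilde t_i. \label{eq:up}
\end{align}
If $|U|$ is odd, the same formulas hold with $q$ and $\qq$ exchanged.
\end{lem}

\begin{proof}
Let $|U|$ be even, and put the two points in question next to each other on $\Gamma_i$. Near them $\wv{Ui\dn V}$ is a hook around $C_i$, with its tip on the right of $\Gamma$. One leg lies above $C_i$ and the other below, so we can slide the legs past each other. This adds a curl to the diagram. Resolving the new crossing gives
$$-q^{\frac32}\;
\begin{tikzpicture}[baseline=4pt,scale=.9]
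\draw[thick] (.35,1.1)--(.35,-.3);
\draw[rail] (-.7,0)--(.7,0);
\draw[ov] (-.35,1.1)--(-.35,-.3);
\draw[thick] (-.35,-.3) arc (180:360:.35);
\end{tikzpicture}
\ =\
\begin{tikzpicture}[baseline=4pt,scale=.9]
\draw[thick] (.35,1.1) to[out=-90,in=90] (-.35,.2)--(-.35,-.3);
\draw[rail] (-.7,0)--(.7,0);
\draw[ov] (-.35,1.1) to[out=-90,in=90] (.35,.2)--(.35,-.3);
\draw[thick] (-.35,-.3) arc (180:360:.35);
\end{tikzpicture}
\ =\ q^{\frac12}\;
\begin{tikzpicture}[baseline=4pt,scale=.9]
\draw[thick] (-.35,1.1) arc (180:360:.35);
\draw[thick] (-.35,.2)--(-.35,-.3);
\draw[rail] (-.7,0)--(.7,0);
\draw[ov] (.35,.2)--(.35,-.3);
\draw[thick] (.35,.2) arc (0:180:.35);
\draw[thick] (-.35,-.3) arc (180:360:.35);
\end{tikzpicture}
\ +\ q^{-\frac12}\;
\begin{tikzpicture}[baseline=4pt,scale=.9]
\draw[thick] (-.35,1.1)--(-.35,-.3);
\draw[rail] (-.7,0)--(.7,0);
\draw[ov] (.35,1.1)--(.35,-.3);
\draw[thick] (-.35,-.3) arc (180:360:.35);
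\end{tikzpicture}\ ,$$
where the gray line is $C_i$ seen from above, and everything takes place below $\widetilde C_i$. That is,
$$-q^{\frac32}\wv{Ui\dn V}=q^{\frac12}\wv{UV}t_i+q^{-\frac12}\wv{U\dn iV},$$
which is (\ref{eq:down}). A reflection of this local computation exchanges $q$ and $\qq$. Reversing the height gives (\ref{eq:up}), and exchanging the two sides of $\Gamma$ gives the case of odd $|U|$.
\end{proof}

We now introduce one more letter $\st$, to be expanded linearly by the rule
$$\st=\begin{cases}\qq\,\dn-q\,\up&\text{in an odd position},\\ q\,\dn-\qq\,\up&\text{in an even position}.\end{cases}$$
Cyclic shifts by two letters preserve the parity of positions, so they remain valid for words containing $\st$.

\begin{lem}\label{lem:star}
Let $i$ be a digit. For either parity of $|U|$,
\begin{gather}
\wv{U\st iV}+\wv{Ui\st V}=-\wv{UV}\tau_i, \label{eq:digit}\\
\wv{U\st\up V}=-\wv{U\dn\st V},\qquad \wv{U\st\dn V}=-\wv{U\up\st V}. \label{eq:arrow}
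\end{gather}
\end{lem}

\begin{proof}
Suppose $|U|$ is even; otherwise exchange $q$ and $\qq$ throughout. Subtracting (\ref{eq:up}) from (\ref{eq:down}) gives (\ref{eq:digit}). Two equal adjacent arrows cancel by an isotopy, so $\wv{U\up\up V}=\wv{UV}=\wv{U\dn\dn V}$. Therefore
$$\wv{U\st\up V}+\wv{U\dn\st V}=\qq\wv{U\dn\up V}-q\wv{U\up\up V}+q\wv{U\dn\dn V}-\qq\wv{U\dn\up V}=0,$$
$$\wv{U\st\dn V}+\wv{U\up\st V}=\qq\wv{U\dn\dn V}-q\wv{U\up\dn V}+q\wv{U\up\dn V}-\qq\wv{U\up\up V}=0,$$
which proves (\ref{eq:arrow}).
\end{proof}

\subsection{A telescoping identity in $\Sk(X)$}

Let $W_i$ be the word $1234$ with the digit $i$ deleted.

\begin{prop}\label{prop:identity}
In $\Sk(X)$,
\begin{align}
\sum_{i=1}^4(-1)^i\big(\wv{\dn W_i}-\wv{W_i\up}\big)\tau_i=0. \label{eq:identity}
\end{align}
\end{prop}

\begin{proof}
Moving $\st$ through the four digits by (\ref{eq:digit}), we get
\begin{align*}
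\wv{\dn\st1234}-\wv{\dn1234\st}&={\sum}_{i}(-1)^i\wv{\dn W_i}\tau_i,\\
\wv{\st1234\up}-\wv{1234\st\up}&={\sum}_{i}(-1)^i\wv{W_i\up}\tau_i.
\end{align*}
By (\ref{eq:arrow}) and cyclic shifts by two letters,
\begin{align*}
\wv{\dn1234\st}&=\wv{4\st\dn123}=-\wv{4\up\st123}=-\wv{\st1234\up},\\
\wv{1234\st\up}&=\wv{\st\up1234}=-\wv{\dn\st1234}.
\end{align*}
So both sums equal $\wv{\dn\st1234}+\wv{\st1234\up}$.
\end{proof}

Applying Lemma \ref{lem:hook} twice to each word in the terms $i=2,3$ turns (\ref{eq:identity}) into the identity of \cite[Section 2.3]{Ch23}. We will not need that form.

\subsection{Passing to $\Sk(E_K)$}

This step follows \cite[Section 2.4]{Ch23}. Since $K$ is connected, a small meridian can slide along $K$ from $C_i$ to $\widetilde C_i$ without meeting a given link. Hence
\begin{align}
\lambda\tau_i=0\ \text{ in }\Sk(E_K)\qquad\text{for all }\lambda\in\Sk(X)\text{ and all }i. \label{eq:meridian}
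\end{align}
The term $i=1$ of (\ref{eq:identity}) is $(u_3-\ell_3)\tau_1$. Multiply (\ref{eq:identity}) on the right by $x$ in $\Sk(X)$. We have $\tau_ix=x\tau_i$ for $i\ne1$, while $\tau_1x=x\tau_1+(q-\qq)(\ell_1-\ell_1')$ by (\ref{eq:commutator}). Now map to $\Sk(E_K)$. Every term ending in some $\tau_i$ vanishes by (\ref{eq:meridian}), and what remains is
$$(q-\qq)(u_3-\ell_3)(\ell_1-\ell_1')=0.$$
Thus $(q^2-1)e=0$, and Theorem \ref{thm:main} is reduced to the following statement.

\begin{lem}\label{lem:nonzero}
There is a representation $\rho:\pi_1(E_K)\to\SL$ with $\epsilon_\rho(e)\ne0$.
\end{lem}

\section{Proving Lemma \ref{lem:nonzero} with a trace-free representation}

As in \cite{Ch23}, we use a representation that kills the loop around $C_i$ and $\widetilde C_i$ together. We take the meridians to have trace zero, so that on each tangle the representation comes from a Fox coloring. This construction is classical; see \cite{Kl91} for binary dihedral representations, and \cite{Ch17} for trace-free representations of arborescent links.

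\subsection{Preliminary}

Identify $\mathbb{C}^3$ with the trace-zero $2\times2$ matrices, using a basis with $\mathbf{i}^2=\mathbf{j}^2=\mathbf{k}^2=\mathbf{ijk}=-1$. Then $\bv\bw=-\bv\cdot\bw+\bv\times\bw$, where the dot product is complex bilinear. Call $\bv$ a {\it unit vector} if $\bv\cdot\bv=1$. A unit vector $\bv$ lies in $\SL$, and for all vectors $\mathbf{u},\bw$,
\begin{align}
\bv^{-1}=-\bv,\qquad \bv^{\pm1}\bw\bv^{\mp1}=2(\bv\cdot\bw)\bv-\bw,\qquad \tr(\mathbf{u}\bv\bw)=-2\det(\mathbf{u},\bv,\bw). \label{eq:vectors}
\end{align}

\begin{lem}\label{lem:tangle}
Let $\gcd(a,b)=1$, $b\ge3$, $k\in\{1,2\}$ and $\theta=k\pi/b$. Then $\sin(a\theta)\ne0$. If $\bv,\bv'$ are unit vectors with $\bv\cdot\bv'=\cos(a\theta)$, then the arcs of $[a/b]$ can be labeled by unit vectors so that the Wirtinger relations hold for every orientation, and the NW, NE, SW, SE ends are labeled by
$$\bv,\qquad \bv',\qquad (-1)^k\bv,\qquad (-1)^k\bv'.$$
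\end{lem}

\begin{proof}
Since $b>k$ and $\gcd(a,b)=1$, we have $b\nmid ak$, so $\sin(a\theta)\neq0$.

A Fox coloring assigns integers to the arcs so that, at each crossing, the colors of the two under-arcs add up to twice the color of the over-arc. The tangle $[a/b]$ has a coloring with end colors $0,a,b,a+b$, in the order above \cite[Section 5]{KL04}. Indeed, this is clear for the two horizontal arcs $[0/1]$. Adding a crossing on the right or at the bottom replaces $(a,b)$ by $(a\pm b,b)$ or $(a,b\pm a)$ respectively, both in the fraction and in the end colors.

The vector $\bw=(\bv'-\cos(a\theta)\bv)/\sin(a\theta)$ is a unit vector orthogonal to $\bv$. Label each arc of color $n$ by
$$\mathbf{f}(n)=\cos(n\theta)\,\bv+\sin(n\theta)\,\bw.$$
By (\ref{eq:vectors}), $\mathbf{f}(m)^{\pm1}\mathbf{f}(n)\mathbf{f}(m)^{\mp1}=\mathbf{f}(2m-n)$, so the Wirtinger relations hold. Finally, $\mathbf{f}(0)=\bv$, $\mathbf{f}(a)=\bv'$ and $\mathbf{f}(n+b)=(-1)^k\mathbf{f}(n)$.
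\end{proof}

\subsection{A representation of $\pi_1(E_K)$}

Orient $K$. Each tangle has two incoming and two outgoing ends. Hence $C_i$ and $\widetilde C_i$ either point the same way for every $i$, or point opposite ways for every $i$. Put $k=1$ in the first case and $k=2$ in the second, and let $c_i=\cos(k\pi a_i/b_i)$. By Lemma \ref{lem:tangle}, $-1<c_i<1$, so
$$z_1=\sqrt{1-c_2^2+\tfrac13(c_1-2c_2)^2},\qquad z_3=\sqrt{1-c_3^2+\tfrac13(c_4-2c_3)^2}$$
are positive real numbers. Define
\begin{align*}
\bv_1&=\Big(c_2,\ \frac{c_1-2c_2}{\sqrt{-3}},\ z_1\Big), & \bv_2&=(1,\ 0,\ 0),\\
\bv_3&=\Big(c_3,\ \frac{c_4-2c_3}{\sqrt{-3}},\ z_3\Big), & \bv_4&=(2,\ \sqrt{-3},\ 0).
\end{align*}
These are unit vectors with $\bv_{i-1}\cdot\bv_i=c_i$ for all $i$, and
\begin{align}
\det(\bv_4,\bv_1,\bv_2)=\sqrt{-3}\,z_1,\qquad \det(\bv_2,\bv_3,\bv_4)=-\sqrt{-3}\,z_3. \label{eq:det}
\end{align}

Label $\widetilde C_i$ by $\bv_i$ and $C_i$ by $(-1)^k\bv_i$. By Lemma \ref{lem:tangle} the labels extend over all four tangles, and so define a representation $\rho:\pi_1(E_K)\to\SL$. The loop around both $C_i$ and $\widetilde C_i$ is sent to $\bv_i(-\bv_i)=1$ if $k=1$, and to $\bv_i\bv_i^{-1}=1$ if $k=2$.

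\subsection{Proof of Lemma \ref{lem:nonzero}}

\begin{proof}
The base point of the Wirtinger presentation lies on the right of $\Gamma\times\mathbb{R}$. The letters $1,2,3,4,\up,\dn$ name the six regions of $(\Gamma\times\mathbb{R})\setminus G$. For a letter $s$, let $\bg_s$ be the image under $\rho$ of the loop that crosses to the left through the region $s$ and returns through the region $\dn$. By the construction of $\rho$,
$$\bg_{\dn}=\bg_{\up}=1,\qquad \bg_i=\pm\bv_i,\qquad \bg_i^{-1}=-\bg_i\qquad(1\le i\le4).$$
The curve $\wv{w_1w_2w_3w_4}$ crosses $\Gamma\times\mathbb{R}$ in alternating directions, so its holonomy is conjugate to $\bg_{w_1}^{-1}\bg_{w_2}\bg_{w_3}^{-1}\bg_{w_4}$. Thus the holonomies of $u_3,\ell_3,\ell_1,\ell_1'$ are conjugate to
$$\bg_2\bg_3\bg_4,\qquad -\bg_2\bg_3\bg_4,\qquad -\bg_4\bg_1\bg_2,\qquad \bg_4\bg_1\bg_2,$$
respectively. By (\ref{eq:evaluation}), (\ref{eq:vectors}) and (\ref{eq:det}),
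$$\epsilon_\rho(e)=-4\,\tr(\bg_2\bg_3\bg_4)\,\tr(\bg_4\bg_1\bg_2)=\pm48\,z_1z_3\ne0.$$
This proves Lemma \ref{lem:nonzero}, and with it Theorem \ref{thm:main}.
\end{proof}

\end{document}
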